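\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage[margin=25mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}

\title{Symmetric chain decompositions and dimers in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We determine the number of symmetric chain decompositions of $2^{[n]}$ by an explicit product, up to a factor $\exp(O(2^nn^{-3}\log n))$. The proof rests on a reverse form of Schrijver's permanent inequality. By the same method, we prove that the dimer constant of $\Z^d$ has an asymptotic expansion to all orders,
$$\lambda_d\sim\frac12\log\frac{2d}{e}+\frac{1}{8d}+\frac{5}{96d^2}+\frac{5}{64d^3}+\cdots,$$
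as predicted by Federbush. We obtain such an expansion at every dimer density, and also for the number of perfect matchings of the hypercube.
\end{abstract}

\section{Introduction}

A chain in the Boolean lattice $2^{[n]}$ is \emph{symmetric} if, for some $k$, it consists of one set of each size from $k$ to $n-k$. A partition of $2^{[n]}$ into such chains is a \emph{symmetric chain decomposition} (SCD). The classical constructions are due to de Bruijn, Tengbergen and Kruyswijk \cite{BTK} and to Greene and Kleitman \cite{GK}, and Griggs \cite{Griggs} showed how to build SCDs from matchings.

How many SCDs are there? Writing $S(n)$ for their number, Tomon \cite{Tomon} proved that $S(n)=(\frac{n}{2e}+o(n))^{2^n}$; see Dorward \cite{Dorward} for the same question in other lattices. Tomon's proof reduces the problem to counting perfect matchings, and then applies the van der Waerden bound from below and the theorem of Br\'egman \cite{Bregman} from above. This standard pair of tools has a built-in limit. For a $q$-regular bipartite graph on $N$ vertices, the two bounds differ by a factor $\exp(\Theta(N\log q/q))$. This remains so with the sharper lower bound $h(q)^{N/2}$ of Schrijver \cite{Schrijver}, where
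$$h(q)=\frac{(q-1)^{q-1}}{q^{q-2}}.$$

In this paper we get past this limit. For $1\leq k\leq n/2$, let
$$B_k=h(n-k+1)^{2\binom{n}{k-1}}\left(\frac{k}{n-k+1}\right)^{\binom{n}{k-1}}\left(\frac{n-k+1}{n-2k+1}\right)^{\binom nk-\binom{n}{k-1}}.$$
Let $B_0=1$ if $n$ is even, and $B_0=h(\frac{n+1}{2})^{\binom{n}{\lfloor n/2\rfloor}}$ if $n$ is odd. Set $B(n)=B_0B_1\cdots B_{\lfloor n/2\rfloor}$.

\begin{theorem}\label{thm:Boolean}
For $n\geq 2$,
$$B(n)\leq S(n)\leq B(n)\cdot\exp\left(O\left(\frac{2^n\log n}{n^3}\right)\right).$$
In particular, with $\gamma$ denoting Euler's constant,
\begin{equation}\label{eq:firstterms}
\frac{\log S(n)}{2^n}=\log\frac{n}{2e}-\frac{\log(2n)-2-\gamma}{\sqrt{2\pi n}}+\frac{5}{2n}+O\left(\frac{\log n}{n^{3/2}}\right).
\end{equation}
\end{theorem}

The same gap appears in two much older problems. The first is to count the perfect matchings of the hypercube $Q_d=\Z_2^d$, a problem on the list of Propp \cite{Propp}. The permanent bounds give $(\frac de+o(d))^{2^{d-1}}$, as noted by Clark, George and Porter \cite{CGP}. The second is to find the \emph{dimer constant} $\lambda_d$ of $\Z^d$. This is the limit of $L^{-d}$ times the logarithm of the number of perfect matchings of the torus $\Z_L^d$, as $L\to\infty$ through even values (see \cite{ACH,Hammersley}). No exact formula is known for $d\geq3$. The bounds of Schrijver \cite{Schrijver} and Minc \cite{Minc} give
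$$\frac{1}{8d}\leq\lambda_d-\frac12\log\frac{2d}{e}\leq\frac{\log(4\pi d)}{8d}+O(d^{-2}).$$
Formal series for $\lambda_d$ go back to Nagle \cite{Nagle}. On the basis of a formal computation, Federbush \cite{Federbush} predicted that $\lambda_d$ has an asymptotic expansion in powers of $1/d$. Federbush and Friedland \cite{FF} extended the prediction to matchings that cover any given proportion $p$ of the vertices. The low-density series justifies this for small $p$, but for perfect matchings we are not aware of an earlier proof even of the term $1/(8d)$. Our second result confirms the prediction to all orders and at all densities.

\begin{theorem}\label{thm:dimer}
Let $G$ be the hypercube $Q_d$, or the torus $\Z_L^d$ with $L$ even. Let $N$ be its number of vertices and $q$ its degree. For $p\in[0,1]$ with $pN/2$ an integer, let $M(p)$ be the number of matchings of $G$ with $pN/2$ edges. For each of the two families there are analytic functions $c_1,c_2,\dots$ on $[0,1]$ such that for every fixed $K$, as $d\to\infty$,
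$$\frac{\log M(p)}{N}=\frac p2\log\frac{q}{ep}-(1-p)\log(1-p)+\sum_{k=1}^{K-1}\frac{c_k(p)}{q^k}+O_K(q^{-K}),$$
uniformly in $p$ and, for the torus, in $L>8K+4$. Moreover,
$$c_1=\frac{p^2}{4},\qquad c_2=\frac{2p^3+3p^4}{24},\qquad c_3=\frac{-ap^4+12p^5+8p^6}{24},$$
where $a=2$ for the hypercube and $a=5$ for the torus.
\end{theorem}

Taking $p=1$ gives the expansion of $\lambda_d$ stated in the abstract. It also shows that the number of perfect matchings of $Q_d$ is
$$\exp\left(2^d\left(\frac12\log\frac de+\frac1{4d}+\frac{5}{24d^2}+\frac{3}{4d^3}+O(d^{-4})\right)\right).$$

Theorem \ref{thm:Boolean} is deduced from a general inequality. A \emph{fractional perfect matching} of a graph is a weighting $x$ of its edges by positive numbers that sum to $1$ at each vertex. The weight of a walk, a cycle or a matching is the product of the weights of its edges.

\begin{theorem}\label{thm:perm}
For every integer $R\geq2$ there is a constant $C$ with the following property. Let $G$ be a bipartite graph with $N$ vertices and maximum degree $D$, and let $x$ be a fractional perfect matching of $G$ with values at most $1/(8R)$. Suppose that $0<\eps\leq1/2$ and
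\begin{itemize}
\item[(i)] the cycles of length at most $R$ through any given vertex have total weight at most $\eps$;
\item[(ii)] the paths of length $R$ between any two given vertices have total weight at most $\eps^4/D$.
\end{itemize}
Then, with the sum taken over the perfect matchings $M$ of $G$,
$$\prod_{e}(1-x_e)\ \leq\ \sum_M\prod_{e\in M}x_e(1-x_e)\ \leq\ \exp\left(CN\eps\log\frac1\eps\right)\prod_e(1-x_e).$$
\end{theorem}

The lower bound is Schrijver's inequality, which Gurvits \cite{Gurvits} identified with the Bethe approximation of the permanent. Ab\'ert, Csikv\'ari, Frenkel and Kun \cite{ACFK} proved that it is asymptotically tight for regular graphs whose girth tends to infinity. In Theorem \ref{thm:perm}, a vertex may lie on many short cycles, and only their total weight matters. The hypercube, where $\eps$ is of order $d^{-2}$, shows by Theorem \ref{thm:dimer} that the exponent is best possible up to the logarithm.

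Our proofs use the recursion along self-avoiding paths of Godsil \cite{Godsil}, which also underlies the correlation decay method of Bayati, Gamarnik, Katz, Nair and Tetali \cite{BGKNT}. Near perfect matchings, correlations decay too slowly for this recursion to be truncated at bounded depth. Instead, we compare it with an exact solution of a recursion that remembers only a bounded number of steps. The error is governed by the chance that an associated random walk meets itself. Walks of finite memory were used in a similar spirit by Kesten \cite{Kesten} for the connective constant. We do not obtain an expansion of $\log S(n)$ to all orders, because the auxiliary graphs in that problem lack the symmetry used for Theorem \ref{thm:dimer}.

After some preliminaries, we prove Theorems \ref{thm:perm}, \ref{thm:Boolean} and \ref{thm:dimer} in Sections \ref{sect:perm}, \ref{sect:Boolean} and \ref{sect:dimer}, respectively.

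\section{Preliminaries}

All logarithms are natural. Paths and cycles do not repeat vertices, while walks may. The length of a walk is its number of edges. We identify a vertex with the walk of length $0$ at it, and write $\omega u$ for the walk $\omega$ extended by the vertex $u$.

Let $G$ be a graph on $N$ vertices with positive edge weights $w$, and let $0<m\leq1$. For an induced subgraph $H$, put
$$Z(H)=\sum_M m^{|V(H)|-2|M|}\,w(M),$$
where $M$ runs over all matchings of $H$. For a path $\omega=(v_0,\dots,v_k)$, let
$$r(\omega)=\frac{Z(G-\{v_0,\dots,v_k\})}{Z(G-\{v_0,\dots,v_{k-1}\})}.$$
Splitting the denominator according to the edge that covers $v_k$, if any, gives Godsil's recursion
\begin{equation}\label{eq:rec}
\frac1{r(\omega)}=m+\sum_{u:\ \omega u\text{ is a path}}w_{v_ku}\,r(\omega u).
\end{equation}
Choose a random matching of $G$ with probability proportional to its term in $Z(G)$. It leaves $v$ uncovered with probability $m\,r(v)$, and it contains the edge $vu$ with probability $P_{vu}=w_{vu}\,r(v)\,r(vu)$.

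Given a fractional perfect matching $x$ with values less than $1$, we use the following weights, which depend on $t\in[0,1]$:
\begin{equation}\label{eq:weights}
m=1-t,\qquad y_e=tx_e,\qquad w_e=y_e(1-y_e).
\end{equation}
Write $Z_t$ for the corresponding value of $Z(G)$, a polynomial in $t$, and set
$$\Delta(t)=\log Z_t-\sum_e\log(1-y_e).$$
Then $\Delta(0)=0$, and $Z_1$ is the sum in Theorem \ref{thm:perm}. Differentiating, and using $\sum_ex_e=N/2$, we get for $0<t<1$ that
\begin{equation}\label{eq:derivative}
\Delta'(t)=\sum_e(P_e-y_e)\left(\frac1t-\frac{x_e}{1-y_e}\right)-\sum_v(r(v)-1).
\end{equation}
If $G$ is bipartite, then $Z_1$ is the permanent of a matrix with row sums at most $1$, so $Z_1\leq1$. In the other direction we have the following.

\begin{theorem}[\cite{Schrijver}]\label{thm:Schrijver}
If $G$ is bipartite, then $Z_1\geq\prod_e(1-x_e)$, that is, $\Delta(1)\geq0$.
\end{theorem}

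Finally, let $G$ be a hypercube or a torus of degree $q$, and let $u,v$ be vertices that differ in $i$ coordinates. A walk from $u$ to $v$ uses each of these coordinates, and it cannot use any other coordinate exactly once. Hence
\begin{equation}\label{eq:walks}
\text{the number of walks of length $j$ from $u$ to $v$ is }O_j(q^{(j-i)/2}).
\end{equation}

\section{Permanents}\label{sect:perm}

In this section, we prove a comparison lemma for the recursion \eqref{eq:rec} and deduce Theorem \ref{thm:perm}.

For $\ell\geq2$, let $\Omega_\ell$ be the set of walks $(v_0,\dots,v_k)$ such that $v_i\neq v_j$ whenever $0<|i-j|\leq\ell$. Thus $\Omega_\ell$ contains all paths, and $\Omega_2$ is the set of non-backtracking walks. A \emph{guide of memory $\ell$} is a function $g:\Omega_\ell\to[1/2,2]$ such that for every $\omega=(v_0,\dots,v_k)\in\Omega_\ell$,
\begin{equation}\label{eq:guide}
\frac1{g(\omega)}=m+\sum_{u:\ \omega u\in\Omega_\ell}w_{v_ku}\,g(\omega u).
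\end{equation}

\begin{lemma}\label{lemma:compare}
For every $R\geq2$ there is $C_0\geq1$ such that the following holds. Let $G$ have maximum degree $D$. Suppose that the weights $w$ are at most $1/(8R)$ and sum to at most $1$ at each vertex. Let $g$ be a guide of memory $\ell$, where $2\leq\ell\leq R$. Suppose that
\begin{itemize}
\item the cycles with length in $(\ell,R]$ through any given vertex have total weight at most $\alpha$;
\item the paths of length $R$ between any two given vertices have total weight at most $\kappa/D$.
\end{itemize}
If $C_0(\alpha+\kappa^{1/4})\leq m\leq1$, then for every vertex $v$,
$$|r(v)-g(v)|+\sum_u|P_{vu}-w_{vu}\,g(v)g(vu)|=O_R\left(\frac\alpha m+\frac{\sqrt\kappa}{m^2}\right).$$
\end{lemma}

\begin{proof}
We define a Markov chain on the paths of $G$. At $\omega=(v_0,\dots,v_k)$, the chain \emph{stops} with probability $m\,g(\omega)$, and it moves to $\omega u\in\Omega_\ell$ with probability $w_{v_ku}\,g(\omega)g(\omega u)$. These probabilities sum to $1$ by \eqref{eq:guide}. If $\omega u$ is not a path, the chain ends, and we say that it \emph{crashes}. In every step, the chain stops with probability at least $m/2$, and it uses a given edge $e$ with probability at most $4w_e$. It runs for at most $N$ steps.

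A crash closes a cycle of length greater than $\ell$. Call the crash \emph{short} if this cycle has length at most $R$, and let $c(\omega)$ be the probability of a short crash in one step from $\omega$. Then $c(\omega)\leq R\cdot4/(8R)=1/2$. Call $\omega$ \emph{tangled} if $v_k$ is adjacent to some $v_j$ with $j\leq k-R$. Every crash from an untangled path is short.

Let $\rho=r/g$ and $\psi=\max(\rho,1/\rho)$. By \eqref{eq:rec}, we have $m/2\leq r\leq1/m$, so $\psi\leq4/m$. Give both $\rho$ and $\psi$ the value $1$ at a stop. Let $\omega'$ be the outcome of one step from $\omega$, and let $I$ be the indicator that this step is not a crash. Multiplying \eqref{eq:rec} by $g(\omega)$ gives
$$\frac1{\rho(\omega)}=\E[I\rho(\omega')].$$
If $\omega$ is untangled, the Cauchy--Schwarz inequality gives $(1-c(\omega))^2\leq\E[I\rho(\omega')]\,\E[I/\rho(\omega')]$. These two relations bound $1/\rho(\omega)$ and $\rho(\omega)$, respectively, and we get
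\begin{equation}\label{eq:sub}
\psi(\omega)\leq(1-c(\omega))^{-2}\,\E[I\psi(\omega')]\leq e^{4c(\omega)}\,\E[I\psi(\omega')].
\end{equation}

Now run the chain $\omega_0,\omega_1,\dots$ from $\omega_0=v$, and put $c(\omega_k)=0$ once it has ended. Let $T$ be the event that it visits a tangled path, and let $W=\exp(4\sum_kc(\omega_k))$. The first step cannot be a crash, so $\psi(v)\leq A$, where $A=\E[\psi(\omega_1)]$. Iterating \eqref{eq:sub} until the chain ends or becomes tangled, we obtain
\begin{equation}\label{eq:A}
A\leq\E\left[W\left(1+\frac4m\mathbf{1}_T\right)\right]\leq\E[W^2]+\frac4m\sqrt{\E[W^2]\,\mathbb{P}(T)}.
\end{equation}

We first bound $\mathbb{P}(T)$. Suppose that the chain is running at time $i$. For $\omega_{i+R}$ to be tangled, the next $R$ steps must form a path to a neighbour of one of the $i+1$ vertices of $\omega_i$. This has conditional probability at most $(i+1)4^R\kappa$. Therefore
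\begin{equation}\label{eq:T}
\mathbb{P}(T)\leq4^R\kappa\sum_{i\geq0}(i+1)(1-m/2)^i=\frac{4^{R+1}\kappa}{m^2}.
\end{equation}

Next we bound $\E[W^2]$. Put $\alpha'=2R\,4^R\alpha$. The quantity $\E[c(\omega_{i+R})\mid\omega_i]$ is the conditional probability of a short crash in step $i+R+1$. All edges of the cycle closed by such a crash are traversed after time $i$. Fix the length of the cycle, and condition on the state of the chain at the moment it enters the cycle. There are two directions in which to traverse it, so summing over the lengths gives
$$\E[c(\omega_{i+R})\mid\omega_i]\leq\alpha'.$$
In the same way, $\E[c(\omega_i)]\leq\alpha'$ for $0\leq i<R$.

Let $\lambda=8R$, and let $U$ be the maximum of $\E[\exp(\lambda\sum_{j\geq1}c(\omega_{jR}))]$ when the chain is allowed to start from an arbitrary path. This is finite. The chain survives $R$ steps with probability at most $1-m/2$, and $e^{\lambda c}\leq1+e^\lambda c$ for $0\leq c\leq1$. Conditioning on the first $R$ steps therefore gives
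$$U\leq1+(U-1)(1-m/2)+Ue^\lambda\alpha'.$$
If $C_0$ is large enough, then $m\geq4e^\lambda\alpha'$, and so $U\leq1+4e^\lambda\alpha'/m$. For the chain started at $v$, and for each $0\leq i<R$, it follows that
$$\E\Big[\exp\Big(\lambda\sum_{j\geq0}c(\omega_{i+jR})\Big)\Big]\leq(1+e^\lambda\alpha')U=1+O_R(\alpha/m).$$
H\"older's inequality over the $R$ values of $i$ yields $\E[W^2]\leq1+O_R(\alpha/m)$. Together with \eqref{eq:A} and \eqref{eq:T}, this shows that
$$A-1=O_R\left(\frac\alpha m+\frac{\sqrt\kappa}{m^2}\right)=O_R(1).$$

To finish, note that $|r(v)-g(v)|\leq2(\psi(v)-1)\leq2(A-1)$. Also, $\pi_u=w_{vu}\,g(v)g(vu)$ is the probability that $\omega_1=vu$, and $P_{vu}=\pi_u\,\rho(v)\rho(vu)$. Hence
$$\sum_u|P_{vu}-\pi_u|\leq\sum_u\pi_u(\psi(v)\psi(vu)-1)\leq\E[\psi(v)\psi(\omega_1)-1]\leq A^2-1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:perm}]
By Theorem \ref{thm:Schrijver}, it remains to show that $\Delta(1)=O_R(N\eps\log\frac1\eps)$. Let $\eta=2C_0\eps$. If $\eta>1/2$, this follows from $\Delta(1)\leq-\sum_e\log(1-x_e)\leq N$. So assume that $\eta\leq1/2$.

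Let $0<t\leq1-\eta$, and use the weights \eqref{eq:weights}. Put $g(v)=1$ for a single vertex, and put $g(\omega)=1/(1-y_e)$ if $\omega$ is a non-backtracking walk with last edge $e$. Each term $w_{v_ku}\,g(\omega u)$ in \eqref{eq:guide} equals $y_{v_ku}$, and the values of $y$ sum to $t$ at every vertex. So $g$ is a guide of memory $2$, and $w_{vu}\,g(v)g(vu)=y_{vu}$.

Since $w_e\leq tx_e$, Lemma \ref{lemma:compare} applies with $\alpha=t\eps$ and $\kappa=t^2\eps^4$. For every vertex $v$ it gives
$$|r(v)-1|+\sum_u|P_{vu}-y_{vu}|=O_R\left(\frac{t\eps}{1-t}\right).$$
By \eqref{eq:derivative}, we get $\Delta'(t)=O_R(N\eps/(1-t))$. Integrating, $\Delta(1-\eta)=O_R(N\eps\log\frac1\eps)$.

Finally, let $t=1-\eta$. Since $w_e\geq tx_e(1-x_e)$, we have $Z_t\geq t^{N/2}Z_1$. Thus
$$\Delta(1)\leq\Delta(t)-\frac N2\log t+\sum_e\log\frac{1-tx_e}{1-x_e}\leq\Delta(t)+2\eta N,$$
which completes the proof.
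\end{proof}

\section{Boolean lattice}\label{sect:Boolean}

We now prove Theorem \ref{thm:Boolean}. As in \cite{Tomon}, we build an SCD from the middle outwards, and we encode each step as a perfect matching by the construction of Griggs \cite{Griggs}. Let $\cL_k$ be the family of $k$-element subsets of $[n]$.

Let $1\leq k\leq n/2$, and let $\phi:\cL_k\to\cL_{n-k}$ be a bijection. Take vertex-disjoint copies of the inclusion graph between $\cL_{k-1}$ and $\cL_k$ and of the inclusion graph between $\cL_{n-k}$ and $\cL_{n-k+1}$. Join each $X\in\cL_k$ in the first graph to $\phi(X)$ in the second, and call these new edges \emph{rungs}. Denote the resulting bipartite graph by $G_k(\phi)$. Put
$$q=n-k+1,\qquad\theta=1-\frac kq,\qquad a=\binom{n}{k-1},\qquad b=\binom nk.$$
Giving weight $\theta$ to the rungs and weight $1/q$ to the other edges defines a fractional perfect matching $x$ of $G_k(\phi)$.

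\begin{lemma}\label{lemma:step}
For every bijection $\phi$, the number of perfect matchings of $G_k(\phi)$ is $B_ke^{\delta}$, where $0\leq\delta=O(b\log n)$. If $k\geq n/2-n^{2/3}$, then
$$\delta=O\left(b\left(\frac1{n^3}+\frac{\theta^2}{n^2}\right)\log n\right).$$
The implied constants are absolute.
\end{lemma}

\begin{proof}
The graph has $b$ rungs and $2aq$ other edges. Every perfect matching has $b-a$ rungs and $2a$ other edges. So the number of perfect matchings is
$$e^{\Delta(1)}\cdot\frac{(1-\frac1q)^{2aq}(1-\theta)^b}{\big(\frac1q(1-\frac1q)\big)^{2a}\big(\theta(1-\theta)\big)^{b-a}}=e^{\Delta(1)}\,h(q)^{2a}(1-\theta)^a\theta^{-(b-a)}=e^{\Delta(1)}B_k.$$
Thus $\delta=\Delta(1)$, which is non-negative by Theorem \ref{thm:Schrijver}. As $x_e\leq1-1/n$ for every edge, we also have $\delta\leq-\sum_e\log(1-x_e)=O(b\log n)$.

Now let $n$ be large and $k\geq n/2-n^{2/3}$, so that $\theta=O(n^{-1/3})$. We check the conditions of Theorem \ref{thm:perm} with $R=1400$ and $\eps=C_1(n^{-3}+\theta^2n^{-2})$, for a large constant $C_1$. We use the following observation. The walks of a given length from a given vertex have total weight $1$, and those that use a rung in each of $j$ specified steps have total weight at most $\theta^j$.

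Consider the cycles of length at most $R$ through a vertex $v$. A cycle without rungs lies between two consecutive levels of the hypercube, so its length $2i$ is at least $6$. By \eqref{eq:walks}, the cycles of this kind and length have total weight $O(n^iq^{-2i})=O(n^{-3})$.

Any other cycle has at least two rungs, because the rungs form an edge cut. Deleting its rungs leaves at least two paths, each of which joins two distinct sets of the same size. Choose one of these paths that avoids $v$. Given its endpoints, which differ in at least two coordinates, the possibilities for this path have total weight $O(n^{-2})$ by \eqref{eq:walks}. The rest of the cycle consists of two walks from $v$ that together contain at least two rungs. These contribute $O(\theta^2)$. This verifies (i).

Next consider the paths of length $R$ between two given vertices. Those with at least $45$ rungs have total weight $O(\theta^{45})=O(n^{-15})$. Each of the others contains $30$ consecutive steps that are not rungs. Fix the position of these steps. The parts of the path before and after them each have total weight at most $1$. Given these parts, the $30$ steps have total weight $O(n^{15}q^{-30})=O(n^{-15})$ by \eqref{eq:walks}. The maximum degree is at most $n$ and $\eps\geq n^{-3}$, so (ii) holds as well. The graph has at most $4b$ vertices, and Theorem \ref{thm:perm} gives the required bound.
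\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Boolean}]
Suppose that the levels $\cL_k,\dots,\cL_{n-k}$ are partitioned into symmetric chains. The longest chains define a bijection $\phi:\cL_k\to\cL_{n-k}$. An extension of the partition to the levels $\cL_{k-1},\dots,\cL_{n-k+1}$ prolongs some of these chains at both ends and leaves the others alone. Such extensions correspond bijectively to the perfect matchings of $G_k(\phi)$, with a rung in the matching marking a chain that is left alone. Every SCD arises exactly once from a partition of the middle by successive extensions for $k=\lfloor n/2\rfloor,\dots,1$.

If $n$ is even, the middle level has just one partition. If $n$ is odd, we start from a perfect matching of the $\frac{n+1}2$-regular graph between the two middle levels. The proof of Lemma \ref{lemma:step}, with no rungs, shows that there are $B_0e^\delta$ of these, where $0\leq\delta=O(2^nn^{-3}\log n)$.

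The bounds in Lemma \ref{lemma:step} do not depend on $\phi$, so we may multiply them. This gives $S(n)\geq B(n)$. For the upper bound, note that $\theta\leq2(n-2k+1)/n$, whence $\sum_k\binom nk\theta^2=O(2^n/n)$. Also, by Hoeffding's inequality, the levels with $k<n/2-n^{2/3}$ contain at most $2^ne^{-2n^{1/3}}$ sets. Hence $\log S(n)-\log B(n)=O(2^nn^{-3}\log n)$.

It remains to derive \eqref{eq:firstterms}. Put $u=\frac{n+1}2-k$, so that $kq=(\frac{n+1}2)^2-u^2$ and $b-a=\frac{2u}{n+1}\binom{n+1}k$. Then
$$\log B_k=2a\left(\frac12\log(kq)+(q-1)\log\Big(1-\frac1q\Big)\right)+(b-a)\log\frac q{2u}.$$
Terms with $u>n^{2/3}$ are negligible. For the others, the large bracket equals
$$\log\frac n{2e}+\frac2n-\frac{2u^2}{n^2}+O\left(\frac{1+u}{n^2}+\frac{u^4}{n^4}\right).$$
For odd $n$, the term $\log B_0$ has the same form, with $u=0$ and coefficient $\binom{n}{\lfloor n/2\rfloor}$ in place of $2a$. These coefficients sum to $2^n-\binom n{\lfloor n/2\rfloor}$, and the mean of $u^2$ with respect to them is $n/4+O(\sqrt n)$. Up to an error $O(2^nn^{-3/2}\log n)$, these terms therefore contribute
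$$2^n\left(\Big(1-\sqrt{\tfrac2{\pi n}}\Big)\log\frac n{2e}+\frac3{2n}\right).$$
By Stirling's formula and the trapezoid or midpoint rule, the terms $(b-a)\log\frac q{2u}$ contribute, up to the same error,
$$2^n\sqrt{\frac2{\pi n}}\int_0^\infty\frac{4u}ne^{-2u^2/n}\left(\log\frac n{4u}+\frac{2u}n\right)du=2^n\left(\sqrt{\frac2{\pi n}}\cdot\frac{\log(n/8)+\gamma}2+\frac1n\right).$$
Adding the two contributions gives \eqref{eq:firstterms}.
\end{proof}

\section{The hypercube and the torus}\label{sect:dimer}

For Theorem \ref{thm:dimer}, we need a guide that accounts for the short cycles exactly. The symmetry of the graph allows us to find one by solving finitely many equations.

Fix $K$, and let $R=8K+4$. Throughout this section, $G$ is $Q_d$, or $\Z_L^d$ with even $L>R$, and $d$ is large in terms of $K$. Implied constants may depend on $K$, but not on $d$ or $L$. We use the weights \eqref{eq:weights} with $x_e=1/q$. Thus all edges have the same weight $w=\frac tq(1-\frac tq)$, and all vertices have the same value $r=r(v)$. A function of $(t,z)$ is called \emph{regular} if it is analytic in a complex neighbourhood of $[0,1]\times\{0\}$ and real for real arguments. We always substitute $z=1/q$.

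\begin{lemma}\label{lemma:memory}
There is a regular function $g_0(t,z)$, depending only on $R$ and the family of graphs, with $g_0(t,0)=g_0(0,z)=1$ and the following property. For every $0<t<1$, there is a guide of memory $R$ whose value at each single vertex is $g_0(t,1/q)$.
\end{lemma}

\begin{proof}
The \emph{type} of a walk in $\Omega_R$ is the sequence of its last $R$ steps, or of all its steps if it is shorter, up to permuting and reflecting the coordinates. The set of types is finite, and it does not depend on $d$ or $L$.

Consider the extensions within $\Omega_R$ of a walk of type $\sigma$. A step in a coordinate that does not occur in $\sigma$ is always allowed. All such steps lead to the same type $\sigma^+$, and their number is $q$ minus a constant that depends only on $\sigma$. The number of other allowed steps leading to any given type is independent of $d$ and $L$. So the number of extensions of type $\tau$ is $q\,(J+zJ')_{\sigma\tau}$, where $J$ is the $0$--$1$ matrix of the map $\sigma\mapsto\sigma^+$ and $J'$ is a fixed matrix. For a function that depends only on the type, \eqref{eq:guide} becomes
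$$\frac1{g_\sigma}=1-t+t(1-tz)\sum_\tau(J+zJ')_{\sigma\tau}\,g_\tau\qquad\text{for all }\sigma.$$

At $z=0$, this system has the solution $g\equiv1$, and its Jacobian there is $-(I+tJ)$. Applying $\sigma\mapsto\sigma^+$ at least $R$ times always produces the type with $R$ distinct coordinates. Hence $J^{R+1}=J^R$, the eigenvalues of $J$ lie in $\{0,1\}$, and $I+tJ$ is invertible for $0\leq t\leq1$. By the analytic implicit function theorem and compactness, the system has a regular solution that equals $1$ at $z=0$. It takes values in $[1/2,2]$ for small $z$, and the equations force it to equal $1$ at $t=0$. Let $g_0$ be its value on the empty type.
\end{proof}

Lemma \ref{lemma:compare} says nothing when $t$ is extremely close to $1$. In that range we use a switching argument of the kind found in Kenyon, Randall and Sinclair \cite{KRS} and Csikv\'ari \cite{Csikvari}.

\begin{lemma}\label{lemma:switch}
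If $1/2\leq t<1$, then $r\leq2$.
\end{lemma}

\begin{proof}
Let $uv$ be an edge, and let $M$ and $M'$ be matchings of $G-u$ and $G-v$, respectively. The component of $u$ in $M\cup M'$ is a path, which is either trivial or starts with an edge of $M'$. If it contained $v$, then it would end at $v$ with an edge of $M$, and so it would have even length. This is impossible, as $G$ is bipartite.

Exchanging $M$ and $M'$ along this path gives a matching of $G$ and a matching of $G-u-v$. This map is injective and preserves the product of the two terms, so $Z(G-u)Z(G-v)\leq Z(G)Z(G-u-v)$. In other words, $wr^2\leq P_{uv}$. Summing over the neighbours of $v$ gives $qwr^2\leq1$, and $qw\geq1/4$.
\end{proof}

Define
$$\Lambda(t)=\frac d{dt}\log\frac w{m^2}=\frac1t-\frac1{q-t}+\frac2{1-t}>0.$$
Since $\sum_e(P_e-y_e)=\frac N2(1-t)(1-r)$, equation \eqref{eq:derivative} reads
\begin{equation}\label{eq:symmetric}
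\frac{\Delta'(t)}N=\frac12(1-r)(1-t)\Lambda(t).
\end{equation}
Accordingly, we set
$$f(t,z)=\frac12\int_0^t(1-g_0(s,z))(1-s)\Lambda(s)\,ds.$$
This function is regular, because $1-g_0$ vanishes at $s=0$.

\begin{lemma}\label{lemma:f}
Uniformly for $0\leq t\leq1$, we have $\Delta(t)/N=f(t,1/q)+O(q^{-K})$.
\end{lemma}

\begin{proof}
Let $0<t\leq1-q^{-K}$. Apply Lemma \ref{lemma:compare} to the guide from Lemma \ref{lemma:memory}, with $\ell=R$. We may take $\alpha=0$ and, by \eqref{eq:walks},
$$\kappa=O(t^Rq^{1-R/2})=O(t^2q^{-4K-1}).$$
The condition $m\geq C_0\kappa^{1/4}$ holds for large $d$. Hence $r-g_0=O(tq^{-2K}/(1-t)^2)$. As $(1-t)\Lambda(t)=O(1/t)$, the derivatives of $\Delta/N$ and $f$ differ by $O(q^{-2K}/(1-t)^2)$. This integrates to $O(q^{-K})$.

For $1-q^{-K}<t<1$, both derivatives are $O(1)$, by Lemma \ref{lemma:switch} and \eqref{eq:symmetric}. The case $t=1$ follows by continuity.
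\end{proof}

Comparing Lemma \ref{lemma:f} for two values of $K$ shows that the coefficient of $z^k$ in $f$ is the same function of $t$ for all $K>k$. We compute the first coefficients by the loop series of Nagle \cite{Nagle} (see also \cite{CC}). Let $Nn_4$ and $Nn_6$ be the numbers of $4$-cycles and $6$-cycles in $G$. For the hypercube, $n_4=\frac14\binom d2$ and $n_6=2\binom d3$. For the torus, $n_4=\binom d2$ and $n_6=16\binom d3+2\binom d2$.

\begin{lemma}\label{lemma:loop}
Let $\zeta=t/(q-t)$. If $K\geq4$, then $f(t,z)=n_4\zeta^4+n_6\zeta^6+O(z^4)$.
\end{lemma}

\begin{proof}
Let $F$ be a random set of edges that contains each edge independently with probability $y=t/q$, and let $\xi_e$ be the indicator of $e\in F$. Then $1-\deg_F(v)=m-\sum_{e\ni v}(\xi_e-y)$. Expand the product of these expressions over all vertices $v$. A term has non-zero expectation only if each chosen edge is chosen by both of its endpoints. This shows that $Z_t=\E\prod_v(1-\deg_F(v))$, that is,
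$$e^{\Delta(t)}=\sum_{F}\zeta^{|F|}\prod_v(1-\deg_F(v)).$$

Call a connected subgraph with minimum degree at least $2$ a \emph{polymer}. The non-zero terms above correspond to the collections of vertex-disjoint polymers, and they factor over the polymers. By the formal Mayer expansion (see \cite{SS}), $\Delta$ is a sum over \emph{clusters}, which are multisets of polymers with connected union. A cluster contributes the product of the terms of its polymers, times a coefficient that depends only on their intersection pattern. The coefficient is $1$ for a single polymer.

Consider a cluster with $i<R$ edges in total, counted with multiplicity, of which $i'$ lie on cycles of their own polymers. Such a cycle uses each of its coordinates at least twice, so the cluster uses at most $i-i'/2$ coordinates. Since $G$ is bipartite and contains no $K_{2,3}$, we have $i'\geq7$ unless the cluster is a single $4$-cycle or $6$-cycle. So there are only $O(Nq^{i-4})$ other clusters with $i$ edges, and each carries the factor $\zeta^i$. Hence, for $j<R$, the coefficients of $t^j$ in $\Delta/N$ and in $n_4\zeta^4+n_6\zeta^6$ differ by $O(q^{-4})$.

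On the other hand, the recursions \eqref{eq:rec} and \eqref{eq:guide} coincide on paths of length less than $R$, and each step of them carries a factor $t$. So $r-g_0$ is divisible by $t^R$ as a power series in $t$. By \eqref{eq:symmetric}, the same is true of $\Delta/N-f$.

Therefore, for $k\leq3$ and $j<R$, the two sides of the claimed identity have the same coefficient of $t^jz^k$. The coefficient of $z^k$ in $f$ does not depend on $K\geq4$, so we may let $R\to\infty$ and conclude this for all $j$. The coefficients of $z^k$ on both sides are analytic in $t$ near $[0,1]$, so they agree on $[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dimer}]
By the theorem of Heilmann and Lieb \cite{HL}, the numbers of matchings of $G$ of the various sizes form a log-concave sequence. As $t$ runs over $(0,1)$, the ratio $w/m^2$ runs over $(0,\infty)$. So for some $t$, the matchings with $pN/2$ edges contribute at least as much to $Z_t$ as those of any other size. It follows that
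$$\frac{\log M(p)}N=\inf_{0<t<1}\left(\frac{\log Z_t}N-\frac p2\log w-(1-p)\log m\right)+O\left(\frac{\log N}N\right).$$
Since $N\geq2^d$, Lemma \ref{lemma:f} shows that the right-hand side is $\inf_t\Phi(t)+O(q^{-K})$, where
$$\Phi(t)=\frac q2\log\Big(1-\frac tq\Big)+f(t,z)-\frac p2\log w-(1-p)\log(1-t).$$

Put $\mu(t,z)=1-(1-t)g_0(t,z)$. Then $\partial_tf=\frac12(\mu-t)\Lambda$, and direct differentiation gives
$$\Phi'(t)=\frac12(\mu(t,z)-p)\Lambda(t).$$
The function $\mu$ is regular, with $\mu(t,0)=t$, $\mu(0,z)=0$ and $\mu(1,z)=1$. So for small $z$ it increases on $[0,1]$ and has a regular inverse $\tau=\tau(p,z)$. The functions $\tau/p$ and $(1-\tau)/(1-p)$ are also regular, and they equal $1$ at $z=0$. The infimum of $\Phi$ is attained at $\tau$, as a limit if $p\in\{0,1\}$. It equals
$$\frac p2\log\frac q{ep}-(1-p)\log(1-p)+\Psi(p,z),$$
where
$$\Psi(p,z)=\frac{q-p}2\log\Big(1-\frac\tau q\Big)+\frac p2+f(\tau,z)+\frac p2\log\frac p\tau+(1-p)\log\frac{1-p}{1-\tau}.$$
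The function $\Psi$ is regular and vanishes at $z=0$. Let $c_k(p)$ be its coefficient of $z^k$. Taylor's theorem gives the claimed expansion, uniformly in $p$. By Lemma \ref{lemma:f}, the infima obtained from two values $K<K'$ differ by $O(q^{-K})$ for every $p\in[0,1]$. So $c_k$ is the same function for all $K>k$.

Finally, take $K\geq4$ and fix $0<p<1$. Lemma \ref{lemma:loop} gives $f=O(z^2)$, so $\mu-t=O(z^2)$ and $\tau-p=O(z^2)$. Hence $\Phi'=O(z^2)$ between $p$ and $\tau$, and $\Phi(\tau)=\Phi(p)+O(z^4)$. Consequently,
$$\Psi(p,z)=\frac{q-p}2\log\Big(1-\frac pq\Big)+\frac p2+n_4\Big(\frac p{q-p}\Big)^4+n_6\Big(\frac p{q-p}\Big)^6+O(q^{-4}).$$
The first two terms sum to $\frac{p^2}{4q}+\frac{p^3}{12q^2}+\frac{p^4}{24q^3}+O(q^{-4})$. We have $n_4=q(q-1)/8$ for the hypercube and $n_4=q(q-2)/8$ for the torus, while $n_6=q^3/3+O(q^2)$ in both cases. Expanding gives the stated formulas for $c_1,c_2,c_3$ on $(0,1)$, and they extend to $[0,1]$ by continuity.
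\end{proof}

\end{document}
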